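\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\bigskip\noindent\underline{#1}\par\medskip}
\newcommand{\hF}{{}_2F_1}
\begin{document}

\begin{center}
{\bf EXACT CONDUCTIVITY OF 2D HETEROPHASE SYSTEMS IN MAGNETIC FIELD\\
AWAY FROM THE FIXED POINTS OF DUALITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
Duality determines the effective conductivity of a 2D system of $N\ge3$ phases in a magnetic field only for specially related partial conductivities. We remove this restriction for the square checkerboard of four phases: its effective tensor is found in elementary form for arbitrary diagonal and Hall conductivities. This includes an isotropic three-phase system. For an isotropic four-phase system of triangles we find a hidden continuous symmetry, which gives exact values at points that are not fixed points of duality. When the partial conductivities lie on one semicircle (for example, at zero field or at equal Hall resistivities), this system is solved in closed form, and a triangular system of six independent phases is solved by quadratures.
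\end{quote}

\centerline{PACS: 72.80.Tm, 72.80.Ng, 73.50.Jt}

\sect{1. Introduction}

Most exact results on the effective conductivity $\sigma_e$ of planar inhomogeneous media come from the duality of Keller and Dykhne [1,2]. In a perpendicular magnetic field $H$ the duality transformations (DT) act on $\sigma=\sigma_d+i\sigma_t$ as linear fractional maps. They give $\sigma_e$ for symmetric binary systems and reduce any binary problem to one with $H=0$ [2,3]. Bulgadaev and Kusmartsev [4] obtained exact values for $N\ge3$ phases at the fixed points where one DT interchanges the phases in pairs. These points are exceptional. For $N=3$, both components of one partial conductivity are prescribed by the other two phases.

Away from the fixed points $\sigma_e$ depends in general on the structure, and few periodic structures have been solved. At $H=0$ the formula of Mortola and Steff\'e [5] for the four-phase checkerboard was proved by Craster and Obnosov [6] and by Milton [7]. A three-phase tiling by rhombi and a further four-phase model were treated in [8], and the binary triangular checkerboard in [9]. The solved multiphase tilings listed in the recent paper [10] have at most four independent phases, and at most three when the symmetry makes them isotropic. A DT carries these formulas to $H\ne0$ only if all partial conductivities lie on one semicircle. The weak-field magnetoresistance of the four-phase checkerboard was considered in [11].

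In this letter we obtain the following results, which to our knowledge are new.
\begin{enumerate}
\item The tensor $\hat\sigma_e$ of the four-phase checkerboard at \emph{arbitrary} $\sigma_{kd}>0$ and $\sigma_{kt}$, eqs.~(9)--(11). Its isotropic case (12) extends the three-phase value of [4] to all partial conductivities.
\item A family of concentration-independent exact values (18) for isotropic four-phase systems in a magnetic field. Its generic points are not fixed points of any DT.
\item A closed formula (21) for an isotropic tiling with \emph{four} independent phases, and a solution (30), (31) for a tiling with \emph{six}. These hold for any conductivities on a common semicircle, and are new already at $H=0$.
\end{enumerate}
The reflection of all fields into one tile is taken from earlier work on checkerboards [6,7,9]. In Sections 4 and 5 we also borrow the representation of a minimal surface in $\mathbb R^4$ by its two Gauss maps [12].

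\sect{2. Potentials, duality transformations and folding}

Write the field and the current as ${\bf e}=(u_x,u_y)$ and ${\bf j}=(v_y,-v_x)$, and put $U=(u,v)^T$. With plane vectors regarded as complex numbers, Ohm's law in phase $k$ is ${\bf j}=\sigma_k{\bf e}$, where $\sigma_k=\sigma_{kd}+i\sigma_{kt}$ and $\sigma_{kd}>0$. It says that $\sigma_ku+iv$ is holomorphic in $z=x+iy$. In real form,
$$
U_y=J_kU_x,\qquad J_k=\epsilon S_k,\qquad
\epsilon=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
S_k=\frac1{\sigma_{kd}}\begin{pmatrix}|\sigma_k|^2&\sigma_{kt}\\ \sigma_{kt}&1\end{pmatrix}. \eqno(1)
$$
Here $S_k$ is positive, $\det S_k=1$ and $J_k^2=-1$.

By a solution we mean a $U$ satisfying (1) whose gradient is periodic and locally square integrable. We use standard facts about such elliptic problems. For each mean field there is exactly one solution up to a constant, and it is continuous. The tensor defined by $\langle{\bf j}\rangle=\hat\sigma_e\langle{\bf e}\rangle$ depends continuously on the $\sigma_k$. Thus any two solutions with independent gradients determine $\hat\sigma_e$. The averaged Ohm law can be written as
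$$
\langle U_y\rangle=\epsilon S_e\langle U_x\rangle,\qquad
S_e=\frac1{\sigma_{yy}}\begin{pmatrix}\det\hat\sigma_e&-\sigma_{xy}\\ \sigma_{yx}&1\end{pmatrix}. \eqno(2)
$$

For a reference conductivity $\sigma_0$ put
$$
f=\sigma_0u+iv,\qquad \mu_k=\frac{\sigma_k-\sigma_0}{\sigma_k+\bar\sigma_0},\qquad |\mu_k|<1. \eqno(3)
$$
Then Ohm's law says that $f+\mu_k\bar f$ is holomorphic. For an isotropic system define $\mu_e$ in the same way, so that $\sigma_e=(\sigma_0+\mu_e\bar\sigma_0)/(1-\mu_e)$.

A DT is a real linear change of $(u,v)$ with positive determinant. In particular, $f\to e^{i\psi/2}f$ gives
$$
\mu_e(\{e^{i\psi}\mu_k\})=e^{i\psi}\mu_e(\{\mu_k\}). \eqno(4)
$$
By a \emph{semicircle} we mean the part $\sigma_d>0$ of a circle centred on the imaginary axis, or of a line $\sigma_t={\rm const}$. A DT maps any semicircle onto the positive axis. Phases with equal Hall resistivities and arbitrary diagonal resistivities lie on one semicircle.

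Let $T$ be a square or an equilateral triangle. The reflections in its sides generate a group, and each tile of the resulting tiling is $\gamma T$ for a unique element $\gamma$. We sort the tiles into \emph{classes} by the linear part of $\gamma$. There are four classes of squares and six of triangles. Each class is filled with one phase, and the periods are the translations in the group.

For a solution $U$, the function $U\circ\gamma$ on $T$ depends, up to a constant, only on the class. It satisfies (1), with $J_k$ replaced by $-J_k$ if $\gamma$ reverses orientation. Each side of $T$ joins the classes in pairs, and the differentials of paired functions agree along this side.

Conversely, functions on $T$ with these properties and finite Dirichlet integrals give a solution. Indeed, their differentials form a periodic, locally square integrable 1-form which is closed off the vertices. Points have zero capacity, so it is closed everywhere.

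\sect{3. Square systems at arbitrary partial conductivities}

(1). Four phases.

Let the phases $1,2,3,4$ occupy the corresponding quadrants of the cell $[-1,1]^2$, and let $T=[0,1]^2$. The vertical sides of $T$ join the pairs $(1,2)$ and $(3,4)$. The horizontal sides join $(1,4)$ and $(2,3)$.

For $0<\theta<\pi$ let $X+e^{i\theta}Y$, with $X,Y$ real, map $T$ conformally onto the rhombus $0\le X,Y\le1$. Corners can be sent to corners, because both figures are symmetric about a diagonal. Then $X=0,1$ on the vertical sides and $Y=0,1$ on the horizontal ones. For any vectors ${\bf w}_k\in\mathbb R^2$, all matching conditions are therefore satisfied by
$$
U_1={\bf w}_0X+{\bf w}_1Y,\quad U_2={\bf w}_2X+{\bf w}_1Y,\quad
U_3={\bf w}_2X+{\bf w}_3Y,\quad U_4={\bf w}_0X+{\bf w}_3Y .
$$
By the Cauchy--Riemann equations, ${\bf w}X+{\bf w}'Y$ obeys $U_y=JU_x$ if ${\bf w}'=(\cos\theta+J\sin\theta){\bf w}$. With $c=\cot\theta$, we thus have a solution whenever
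$$
\frac{{\bf w}_1}{\sin\theta}=(c+J_1){\bf w}_0=(c-J_2){\bf w}_2,\qquad
\frac{{\bf w}_3}{\sin\theta}=(c+J_3){\bf w}_2=(c-J_4){\bf w}_0. \eqno(5)
$$
Its increments over the two periods are ${\bf p}={\bf w}_0-{\bf w}_2$ and ${\bf q}={\bf w}_1-{\bf w}_3$, so ${\bf q}=\epsilon S_e{\bf p}$.

To solve (5), introduce the two series--parallel combinations
$$
A=(S_1^{-1}+S_2^{-1})^{-1}+(S_3^{-1}+S_4^{-1})^{-1},\qquad
B=\big[(S_1+S_4)^{-1}+(S_2+S_3)^{-1}\big]^{-1}. \eqno(6)
$$
For any ${\bf p}$ put ${\bf w}_0=(S_1+S_4)^{-1}B{\bf p}$ and ${\bf w}_2=-(S_2+S_3)^{-1}B{\bf p}$, so that ${\bf w}_0-{\bf w}_2={\bf p}$. The vectors
$$
{\bf y}_1=J_1{\bf w}_0,\quad {\bf y}_2=J_2{\bf w}_2,\quad {\bf y}_3=J_3{\bf w}_2,\quad {\bf y}_4=J_4{\bf w}_0
$$
satisfy ${\bf y}_1+{\bf y}_4=\epsilon B{\bf p}=-{\bf y}_2-{\bf y}_3$. Define a linear operator by $L{\bf p}=-{\bf y}_1-{\bf y}_2$. Both consistency conditions in (5) then become $L{\bf p}=c{\bf p}$.

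The operator $L$ has a real eigenbasis. To see this, put $[{\bf y},{\bf y}']={\bf y}^T\epsilon{\bf y}'$ and let primes refer to a second vector ${\bf p}'$. Since $\sum{\bf y}_k=\sum{\bf y}'_k=0$, expansion gives
$$
[{\bf y}_1+{\bf y}_2,{\bf y}'_1+{\bf y}'_4]+[{\bf y}_1+{\bf y}_4,{\bf y}'_1+{\bf y}'_2]
=\sum_{k=1}^4(-1)^{k-1}[{\bf y}_k,{\bf y}'_k]. \eqno(7)
$$
As $\det J_k=1$, the terms $k=1,4$ on the right cancel, and so do the terms $k=2,3$. The left side is $(L{\bf p})^TB{\bf p}'-{\bf p}^TBL{\bf p}'$. Hence $L$ is self-adjoint for the positive form $B$. Each of its two eigenvectors gives an angle $\theta$ and a solution.

For such a solution (5) gives ${\bf q}=\sin\theta\,(J_1+J_4){\bf w}_0=\sin\theta\,\epsilon B{\bf p}$. We can also invert (5) by means of $(c+J)(c-J)=1/\sin^2\theta$, which gives
$$
{\bf p}=-\sin\theta\,(J_1+J_2){\bf w}_1=\sin\theta\,(J_3+J_4){\bf w}_3 .
$$
Since $-J_k=S_k^{-1}\epsilon^{-1}$, this means ${\bf q}=\epsilon A{\bf p}/\sin\theta$. Therefore
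$$
B^{-1}S_e\,{\bf p}=\sin\theta\;{\bf p},\qquad B^{-1}A\,{\bf p}=\sin^2\theta\;{\bf p} \eqno(8)
$$
on a basis, and we arrive at
$$
\boxed{S_e=B\,(B^{-1}A)^{1/2}.} \eqno(9)
$$
So $S_e$ \emph{is the matrix geometric mean} [13] \emph{of $A$ and $B$, for all partial conductivities.}

Let us write (9) in components. A $2\times2$ matrix $Z$ with positive eigenvalues has $Z^{1/2}\propto Z+\sqrt{\det Z}$. Hence $S_e\propto A/\sqrt{\det A}+B/\sqrt{\det B}$. In particular $S_e$ is symmetric, so $\sigma_{yx}=-\sigma_{xy}=\sigma_{et}$. Put
$$
D_{kl}=\det(S_k+S_l)=\frac{|\sigma_k+\bar\sigma_l|^2}{\sigma_{kd}\sigma_{ld}},\qquad D=\det\sum_kS_k .
$$
The adjugate of a $2\times2$ matrix is linear in the matrix, so
$$
A=\frac{S_1+S_2}{D_{12}}+\frac{S_3+S_4}{D_{34}},\qquad
\frac B{\det B}=\frac{S_1+S_4}{D_{14}}+\frac{S_2+S_3}{D_{23}} .
$$
The identity $\det(P^{-1}+Q^{-1})=\det(P+Q)/\det PQ$ gives $\det A=D/(D_{12}D_{34})$ and $\det B=D_{14}D_{23}/D$. Consequently $S_e\propto\sum g_kS_k$, where
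$$
(g_1,g_2,g_3,g_4)=\Big(\lambda+\lambda',\ \lambda+\frac1{\lambda'},\ \frac1\lambda+\frac1{\lambda'},\ \frac1\lambda+\lambda'\Big),\quad
\lambda=\sqrt{\frac{D_{34}}{D_{12}}},\quad \lambda'=\sqrt{\frac{D_{23}}{D_{14}}}. \eqno(10)
$$
Let $P_k$ be the weights proportional to $g_k/\sigma_{kd}$, with $\sum P_k=1$. Comparing with (2), and using $\sigma_{xx}/\sigma_{yy}=\det S_e=\sqrt{\det A\det B}$, we get
$$
\begin{gathered}
\sigma_{et}=\sum_kP_k\sigma_{kt},\qquad
\sigma_{xx}\sigma_{yy}=\sum_kP_k\big[\sigma_{kd}^2+(\sigma_{kt}-\sigma_{et})^2\big],\\
\frac{\sigma_{xx}}{\sigma_{yy}}=\frac{|\sigma_1+\bar\sigma_4|\,|\sigma_2+\bar\sigma_3|}{|\sigma_1+\bar\sigma_2|\,|\sigma_3+\bar\sigma_4|}.
\end{gathered} \eqno(11)
$$
The system is isotropic exactly on the hypersurface where the last ratio is 1. At $H=0$ the matrices in (9) are diagonal, and $\sigma_{xx}=\sqrt{A_{11}B_{11}}$ is the Mortola--Steff\'e formula.

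\medskip
(2). An isotropic system of three phases.

Put $\sigma_4=\sigma_2$, so that the concentrations are $x_1=x_3=1/4$ and $x_2=1/2$. Then $\sigma_{xx}=\sigma_{yy}$, $\lambda=\lambda'$ and $S_e\propto A$. With $h_k=|\sigma_k+\bar\sigma_2|^{-2}$ and sums over $k=1,3$,
$$
\sigma_{et}=\frac{\sum h_k(\sigma_{2d}\sigma_{kt}+\sigma_{kd}\sigma_{2t})}{\sum h_k(\sigma_{2d}+\sigma_{kd})},\qquad
\sigma_{ed}^2+\sigma_{et}^2=\frac{\sum h_k(\sigma_{2d}|\sigma_k|^2+\sigma_{kd}|\sigma_2|^2)}{\sum h_k(\sigma_{2d}+\sigma_{kd})}. \eqno(12)
$$
For $\sigma_1=\sigma_3$ this is the known binary value, $S_e\propto S_1+S_2$ (eq.~(21) of [4]). The three-phase fixed point of [4] is the case $S_2\propto S_1+S_3$. There $D_{12}=D_{23}$, so $A\propto S_2$ and $\sigma_e=\sigma_2$, as it should be. In (12) all six real parameters are free.

\sect{4. Hidden symmetry and exact values for an isotropic four-phase system}

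(1). The triangular tiling.

Let $\omega=e^{2\pi i/3}$, and take indices modulo 3. Let $T$ have the vertices $-\omega^s$, with side $s$ opposite to $-\omega^s$. The reflection in side $s$ is $z\mapsto\omega^s-\omega^{2s}\bar z$. We call the tile $\gamma T$ \emph{black of class $j$} if $\gamma z=\omega^jz+{\rm const}$, and \emph{white of class $k$} if $\gamma z=-\omega^k\bar z+{\rm const}$. Side $s$ joins the white class $k$ to the black class $k+s$. All six classes meet at each vertex.

The rotation by $120^\circ$ about the centre of $T$ preserves each black class. Conjugating it by a reflection, we see that the rotation about the centre of a white tile preserves each white class.

Let $z_1,z_2$ be vertices of $T$, let $\ell=z_2-z_1$, and let $\Delta$ denote the increment from $z_1$ to $z_2$. The stabilizer of a vertex contains an element of every class, so all images of this vertex differ by periods. Hence the folded potentials of the black classes satisfy
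$$
\Delta U_j=\langle dU\rangle(\omega^j\ell)+(\text{a term independent of }j). \eqno(13)
$$

In this section all black tiles have the conductivity $\sigma_0$, and the white classes have $\sigma_1,\sigma_2,\sigma_3$. The concentrations are $\frac12,\frac16,\frac16,\frac16$. The threefold rotation makes the system isotropic.

\medskip
(2). The hidden symmetry.

We use the variables (3). The folded $f$ equals $F_j$ in the black class $j$ and $\bar G_k-\mu_kG_k$ in the white class $k$, where $F_j$ and $G_k$ are holomorphic on $T$. The matching conditions are
$$
dF_{k+s}=d\bar G_k-\mu_k\,dG_k\quad\text{along side }s. \eqno(14)
$$
Summing over $k$, we see that the harmonic function $\sum(F_k+\mu_kG_k)-\sum\bar G_k$ is constant on the boundary of $T$, and so on $T$. Its antiholomorphic part is then constant too, and we may take $\sum G_k=0$. Expand
$$
F_j=F^0+\omega^jF^++\omega^{-j}F^-,\quad G_k=\omega^kG^++\omega^{-k}G^-,\quad
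\mu_k=m+\omega^kn_++\omega^{-k}n_- .
$$
One Fourier component of (14) merely defines $F^0=-n_-G^+-n_+G^-$. The other two are
$$
\begin{aligned}
\omega^s\,dF^+&=d\overline{G^-}-m\,dG^+-n_-\,dG^-,\\
\omega^{-s}\,dF^-&=d\overline{G^+}-m\,dG^--n_+\,dG^+ .
\end{aligned} \eqno(15)
$$
If $\langle df\rangle=\alpha\,dz+\beta\,d\bar z$, then (13) and the averaged Ohm law give
$$
\Delta F^+=\alpha\ell,\qquad \Delta F^-=\beta\bar\ell,\qquad \mu_e=-\beta/\bar\alpha. \eqno(16)
$$
For every real $\phi$, the system (15) and the ratio $\beta/\bar\alpha$ are invariant under
$$
F^\pm\to e^{\pm i\phi}F^\pm,\qquad G^\pm\to e^{\pm i\phi}G^\pm,\qquad n_\pm\to e^{\mp2i\phi}n_\pm. \eqno(17)
$$
Thus $\sigma_e$ \emph{does not change when the complex vector $(\mu_1,\mu_2,\mu_3)$ is rotated through any real angle about the axis $(1,1,1)$}, as long as $|\mu_k|<1$. Among these rotations only the multiples of $120^\circ$ are permutations of the phases.

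If $m=0$, the choice $\phi=\pi/2$ changes the signs of all $\mu_k$ and preserves $\mu_e$. By (4) the same change reverses the sign of $\mu_e$. Hence $\mu_e=0$:
$$
\boxed{\sum_{k=1}^3\frac{\sigma_k-\sigma_0}{\sigma_k+\bar\sigma_0}=0\quad\Longrightarrow\quad\sigma_e=\sigma_0.} \eqno(18)
$$
The condition has the form of the effective medium equation, but here it is exact.

The result (18) extends to all concentrations $x_1=x_2=x_3\le1/6$. Let $\zeta$ map $T$ conformally onto the unit disc, fixing the centre and the vertices. Let phase $k$ fill only the rounded triangle $|\zeta|<r$ of each white tile of class $k$, and fill the rest with $\sigma_0$. Inside the inclusion $f=\bar G_k-\mu_kG_k$. In the ring $r<|\zeta|<1$ the function $\overline{f(\zeta)}+\bar\mu_k\overline{G_k(r^2/\bar\zeta)}$ is holomorphic, and it equals $G_k$ on $|\zeta|=r$. It therefore continues $G_k$ to the unit disc, and
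$$
f=\overline{G_k(\zeta)}-\mu_kG_k(r^2\zeta)\qquad\text{on }|\zeta|=1 .
$$
So (14) and (15) hold with the argument $r^2\zeta$ in the terms containing $\mu_k,m,n_\pm$. The rest of the derivation is unchanged.

The DT fixing $\sigma_0$ are the rotations (4). A nontrivial one permutes the $\mu_k$ only for triples of the form $(\mu,-\mu,0)$ or $(\mu,\omega\mu,\omega^2\mu)$, in some order. These families have one complex parameter, while (18) has two. For example, $(\sigma_1,\sigma_2,\sigma_3)=(3,\frac12,\frac57)$ and $\sigma_0=1$ give $\sigma_e=1$.

\medskip
(3). A closed formula.

We return to $r=1$ and let the four conductivities be arbitrary points of one semicircle. Then all $\mu_k$ lie on a line $e^{i\psi}\mathbb R$. By (4) it is enough to treat real $\mu_k$ and to multiply the answer by $e^{i\psi}$. Put
$$
m=\tfrac13\sum\mu_k,\qquad n=|n_\pm|=\Big[\tfrac16\sum(\mu_k-m)^2\Big]^{1/2}.
$$
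The numbers $m\pm n$ are the eigenvalues of the quadratic form ${\rm diag}(\mu_k)$ restricted to the plane orthogonal to $(1,1,1)$, so $|m\pm n|<1$. Define $a,b,p,q$ by
$$
a\pm b=\arcsin(m\pm n),\qquad \cos\pi p=\tfrac{\sqrt3}2\cos a,\qquad \sin\pi q=\tfrac{\sqrt3}2\sin b, \eqno(19)
$$
with $\frac16\le p<\frac12$ and $0\le q<\frac13$. Since $|a|+b<\pi/2$, we have $\sin\pi q<\cos\pi p$, that is, $p+q<\frac12$. Hence the following positive integrals converge:
$$
\begin{aligned}
I_1&=\int_0^1x^{-2/3}(1-x)^{p+q-1/2}\,\hF(p+\tfrac16,p+\tfrac12;\tfrac23;x)\,\hF(q,q+\tfrac23;\tfrac23;x)\,dx,\\
I_2&=\int_0^1x^{-1/3}(1-x)^{p+q-1/2}\,\hF(p+\tfrac12,p+\tfrac56;\tfrac43;x)\,\hF(q,q+\tfrac13;\tfrac13;x)\,dx .
\end{aligned} \eqno(20)
$$
Write $\Gamma(x\pm y)$ for $\Gamma(x+y)\Gamma(x-y)$. We shall show that for $m\ne0$
$$
\boxed{\mu_e=\frac{\cos b}{\sin a}\;
\frac{\Gamma(\frac23)\,\Gamma(-\frac13)\,\Gamma(\frac13\pm q)}{\Gamma(\frac13)^2\;\Gamma(\frac16\pm p)}\;\frac{I_2}{I_1}.} \eqno(21)
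$$
The case $m=0$ is (18). By continuity we may assume $b>0$.

By (17) we can take $n_\pm=n$ in (15). Put
$$
{\bf F}_s=(\omega^sdF^+,\omega^{-s}dF^-),\quad {\bf G}=(dG^+,dG^-),\quad
M=\begin{pmatrix}m&n\\n&m\end{pmatrix},\quad (x,y)^*=(\bar y,\bar x).
$$
Then (15) reads ${\bf F}_s={\bf G}^*-M{\bf G}$. The involution $*$ commutes with $M$, and $1-M^2$ is invertible. So (15) is equivalent to
$$
{\bf F}_s^*+M{\bf F}_s=(1-M^2){\bf G}\quad\text{along side }s. \eqno(22)
$$

This problem factorizes. Suppose that a pair $\xi$ of holomorphic 1-forms and a pair $\eta$ of holomorphic functions satisfy, along side 0,
$$
\bar\xi=\begin{pmatrix}\cos a&\sin a\\ \sin a&-\cos a\end{pmatrix}\xi,\qquad
\bar\eta=V\eta,\quad V=\begin{pmatrix}-\sin b&\cos b\\ \cos b&\sin b\end{pmatrix}. \eqno(23)
$$
Multiplying out, with $m=\sin a\cos b$ and $n=\cos a\sin b$, we find that (22) holds on side 0 for
$$
dF^+=\xi_1\eta_1,\quad dF^-=-\xi_2\eta_2,\quad
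(1-M^2){\bf G}=\begin{pmatrix}\cos a\cos b\;\xi_2\eta_1-\sin a\sin b\;\xi_1\eta_2\\
\cos a\cos b\;\xi_1\eta_2-\sin a\sin b\;\xi_2\eta_1\end{pmatrix}. \eqno(24)
$$

We construct $\xi$ and $\eta$ in the disc $|\zeta|<1$, where side 0 is the arc $|\arg\zeta|<\pi/3$. With $Z=\zeta^3$, let
$$
\begin{aligned}
y_1&=(1+Z)^{p-1/2}\,\hF(p+\tfrac16,p+\tfrac12;\tfrac23;-Z),\\
y_2&=\zeta(1+Z)^{p-1/2}\,\hF(p+\tfrac12,p+\tfrac56;\tfrac43;-Z),\\
w_1&=(1+Z)^q\,\hF(q,q+\tfrac23;\tfrac23;-Z),\\
w_2&=\zeta(1+Z)^q\,\hF(q+\tfrac13,q+1;\tfrac43;-Z),\\
w_3&=\zeta^2(1+Z)^q\,\hF(q+\tfrac23,q+1;\tfrac53;-Z),\\
w_4&=(1+Z)^q\,\hF(q,q+\tfrac13;\tfrac13;-Z).
\end{aligned}
$$
We use the connection formula [14, 15.3.7], valid for $|\arg Z|<\pi$ and $a_1-a_2\notin\mathbb Z$:
$$
\hF(a_1,a_2;c;-Z)=\frac{\Gamma(c)\Gamma(a_2-a_1)}{\Gamma(a_2)\Gamma(c-a_1)}\,Z^{-a_1}\,
\hF\Big(a_1,a_1-c+1;a_1-a_2+1;-\frac1Z\Big)+(a_1\leftrightarrow a_2).
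$$
On side 0, where $1/\zeta=\bar\zeta$, it gives
$$
\zeta^2y_1=\cos a\;\bar y_1+K\bar y_2,\qquad
w_3=K_{11}\bar w_1+K_{12}\bar w_2,\qquad w_4=K_{21}\bar w_1+K_{22}\bar w_2. \eqno(25)
$$
Here we used $\Gamma(\frac13)\Gamma(\frac23)/\Gamma(\frac12\pm p)=\cos a$, and
$$
K=\frac{\Gamma(\frac23)\Gamma(-\frac13)}{\Gamma(\frac16\pm p)},\qquad
\begin{pmatrix}K_{11}&K_{12}\\K_{21}&K_{22}\end{pmatrix}=
\begin{pmatrix}
\dfrac{\Gamma(\frac53)\Gamma(\frac13)}{\Gamma(1\pm q)}&\dfrac{\Gamma(\frac53)\Gamma(-\frac13)}{\Gamma(\frac23\pm q)}\\[3mm]
\dfrac{\Gamma(\frac13)^2}{\Gamma(\frac13\pm q)}&\dfrac{\Gamma(\frac13)\Gamma(-\frac13)}{\Gamma(q)\Gamma(-q)}
\end{pmatrix}.
$$

Take $\xi=i\,(y_1,\,Ky_2/\sin a)\,d\zeta$. On the circle $\overline{i\,d\zeta}=\zeta^{-2}\,i\,d\zeta$, so (25) gives $\xi_1=\cos a\,\bar\xi_1+\sin a\,\bar\xi_2$. This relation and its conjugate imply the first condition in (23).

Next, the reflection formula for $\Gamma$ and (19) give
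$$
\frac{K_{11}K_{22}}{K_{12}K_{21}}=-\frac{\sin^2\pi q}{\frac34-\sin^2\pi q}=-\tan^2b=\frac{V_{11}V_{22}}{V_{12}V_{21}} .
$$
Put $c_3=-\sin b/K_{11}$, $c_4=\cos b/K_{21}$ and $c_2=c_3K_{12}/\cos b$. By the last equality, the pairs $\eta'=(w_1,c_2w_2)$ and $\eta''=(c_3w_3,c_4w_4)$ satisfy $\eta''=V\overline{\eta'}$ on side 0. Since $V^2=1$, the pair $\eta_\kappa=\kappa\eta'+\bar\kappa\eta''$ satisfies (23) for every complex $\kappa$.

Now consider the other sides. Under $\zeta\to\omega\zeta$ we have
$$
\xi\to{\rm diag}(\omega,\omega^2)\,\xi,\qquad \eta_\kappa\to{\rm diag}(\omega,\omega^2)\,\eta_{\omega^2\kappa}.
$$
For the forms (24), condition (22) on side $s$ with parameter $\kappa$ is therefore the condition on side 0 with parameter $\omega^{2s}\kappa$, and it holds. Near the vertices the forms are $O(|1+Z|^{-1/2-p-q})$. They are square integrable because $p+q<\frac12$. So (24) is a solution.

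It remains to integrate from the centre to a vertex $z$, where $z^3=-1$. The forms $y_1w_3\,d\zeta$ and $y_2w_2\,d\zeta$ are rotation invariant, so they do not contribute to differences between vertices. The substitution $\zeta=zx^{1/3}$ gives
$$
\int_0^zy_1w_1\,d\zeta=\tfrac13zI_1,\qquad \int_0^zy_2w_4\,d\zeta=-\tfrac13\bar zI_2 .
$$
By (16),
$$
\alpha=\frac{i\kappa I_1}3,\qquad \beta=\frac{i\bar\kappa Kc_4I_2}{3\sin a},\qquad
\mu_e=\frac{Kc_4}{\sin a}\,\frac{I_2}{I_1}, \eqno(26)
$$
which is (21).

As a check, let $b=0$ and $a\to0$. Then $c_4=1$, $K/\sin a\simeq3a\Gamma(\frac23)/\Gamma(\frac13)^2$ and $I_2/I_1\to\Gamma(\frac13)^2/(6\Gamma(\frac23))$. So $\mu_e\simeq a/2$, in agreement with the binary value $\mu_e=\tan(a/2)$.

\sect{5. A system of six phases}

The factorization (24) persists when all six classes have different conductivities on one semicircle. A DT acts linearly on $(u,v)$, and so on the mean fields. It is therefore enough to take positive conductivities: $\sigma_j$ for the black classes and $\tau_k$ for the white ones.

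\medskip
(1). Reduction to three planes in $\mathbb R^4$.

The folded functions $\sqrt{\sigma_j}\,u+iv/\sqrt{\sigma_j}$ and $\sqrt{\tau_k}\,u-iv/\sqrt{\tau_k}$ form a holomorphic map $\Phi:T\to\mathbb C^6$. Let ${\sf b}_j,{\sf w}_k$ be the corresponding orthonormal basis of $\mathbb R^6$. Let $\hat E_s$ be the oriented span of
$$
{\sf n}_{ks}=\frac{\sqrt{\sigma_{k+s}}\;{\sf b}_{k+s}+\sqrt{\tau_k}\;{\sf w}_k}{\sqrt{\sigma_{k+s}+\tau_k}},\qquad k=1,2,3. \eqno(27)
$$
The matching conditions on side $s$ are ${\rm Re}\,d\Phi\in\hat E_s$ and ${\rm Im}\,d\Phi\perp\hat E_s$.

The vector $(\sqrt{\sigma_j};\sqrt{\tau_k})$ lies in every $\hat E_s$, and $(1/\sqrt{\sigma_j};-1/\sqrt{\tau_k})$ is orthogonal to every $\hat E_s$. Let $W\cong\mathbb R^4$ be the orthogonal complement of these two vectors. The planes $E_s=\hat E_s\cap W$ are oriented by means of the first vector. Let $R_s$ be the reflection of $W$ in $E_s$. It suffices to find two independent square integrable holomorphic forms with values in $W\otimes\mathbb C$ such that
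$$
(d\Phi)^c=R_s\,d\Phi\quad\text{along side }s, \eqno(28)
$$
where $c$ is the complex conjugation of $W\otimes\mathbb C$.

Two sides $s\ne s'$ join the six classes into a single cycle, so $E_s\cap E_{s'}=0$. The $3\times3$ matrix $({\sf n}_{ks}\cdot{\sf n}_{k's'})$ has positive entries on the diagonal and on one 3-cycle, and zeros elsewhere. Its determinant is thus positive. Its singular values are $1,\cos\theta_1,\cos\theta_2$, where $0<\theta_1\le\theta_2<\pi/2$ are the principal angles between $E_s$ and $E_{s'}$. These angles depend on the pair of sides, that is, on the vertex of $T$.

Identify $W$ isometrically with the quaternions. For an oriented orthonormal basis $\chi_1,\chi_2$ of $E_s$ put $l_s=\chi_2\chi_1^{-1}$ and $r_s=\chi_1^{-1}\chi_2$. These are unit imaginary quaternions, and $R_sQ=l_sQr_s^{-1}$. The identification can be chosen so that at all three vertices
$$
l_s\cdot l_{s'}=\cos(\theta_1+\theta_2),\qquad r_s\cdot r_{s'}=\cos(\theta_2-\theta_1). \eqno(29)
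$$
Indeed, after a rotation of $W$ the two planes have the oriented bases $(1,{\bf i})$ and $(\cos\theta_1+{\bf j}\sin\theta_1,\ {\bf i}\cos\theta_2\pm{\bf k}\sin\theta_2)$, and the lower sign gives (29). The sign is fixed by the orientation of $E_s\oplus E_{s'}$. When all conductivities are equal these three orientations agree, because the cyclic shift of the ${\sf b}_j$ has order 3 and permutes the oriented planes. By continuity they always agree.

Assume that the $l_s$ are linearly independent, that the $r_s$ are linearly independent, and that all $l_s\cdot l_{s'}\ne0$. These conditions fail only on the zero sets of analytic functions of the conductivities. They hold for $\sigma_j=1$ and $\tau=(3,1,1)$, where the products (29) equal $\frac14\mp\frac1{\sqrt2}$ at every vertex. So they hold on an open dense set, and elsewhere $\hat\sigma_e$ follows by continuity.

\medskip
(2). The solution.

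Represent the quaternions by real multiples of $SU(2)$ matrices. Then $W\otimes\mathbb C$ consists of all complex $2\times2$ matrices, with $Q^c=\epsilon\bar Q\epsilon^{-1}$. For columns $\xi,\eta\in\mathbb C^2$,
$$
(\xi\eta^T\epsilon)^c=(\epsilon\bar\xi)(\epsilon\bar\eta)^T\epsilon,\qquad
R_s(\xi\eta^T\epsilon)=(l_s\xi)(r_s\eta)^T\epsilon .
$$
Identify the point $\xi_2/\xi_1$ of the Riemann sphere with the unit imaginary quaternion $x$ for which $x\xi=i\xi$. Then $\xi\mapsto\epsilon\bar\xi$ is the antipodal map, and $\xi\mapsto l\xi$ is the half-turn about $l$. So $\epsilon\bar\xi$ is proportional to $l\xi$ exactly on the great circle $x\cdot l=0$.

Map $T$ onto the half-plane ${\rm Im}\,t>0$, sending the vertex opposite to side $s$ to a finite point $t_s$. Let $g(t)$ and $h_\nu(t)$, $\nu=1,2$, be the conformal maps onto the spherical triangles
$$
\{x\cdot l_s>0\ \text{for all }s\},\qquad \{x\cdot r_\nu<0,\ \ x\cdot r_s>0\ \text{for }s\ne\nu\},
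$$
which send side $s$ into the great circle with index $s$. If the order of the sides requires it, we use the antipodal triangle. These are Schwarz triangle maps, that is, ratios of hypergeometric functions [15]. By (29) the first triangle has the angles $\pi-\theta_1-\theta_2$. The second has the angle $\pi-\theta_2+\theta_1$ at $t_\nu$ and the angles $\theta_2-\theta_1$ at the other two vertices. Put
$$
d\Phi^{(\nu)}=C_\nu\,\frac{(t-t_\nu)^{1/2}}{\prod_s(t-t_s)^{3/2}}\;\xi\eta^T\epsilon\;dt,\qquad
\xi=\frac1{\sqrt{g'}}\binom1g,\quad \eta=\frac1{\sqrt{h_\nu'}}\binom1{h_\nu}. \eqno(30)
$$
We claim that (30) solves (28) with either $C_\nu=1$ or $C_\nu=i$.

The columns $\xi,\eta$ are holomorphic, also at possible poles of $g$ and $h_\nu$. They are $O(t)$ at infinity, so the form (30) is regular there. Along side $s$ the proportional columns $\epsilon\bar\xi$ and $l_s\xi$ both have Wronskian 1, so $\epsilon\bar\xi=\pm l_s\xi$. Likewise $\epsilon\bar\eta=\pm r_s\eta$. The scalar factor in (30) is real or imaginary on each side. Hence $(d\Phi)^c=\delta_sR_s\,d\Phi$ on side $s$, with $\delta_s=\pm1$.

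At a vertex where the spherical angle is $\pi\vartheta$, the components of $\xi$ or $\eta$ in a suitable basis have the exponents $(1\pm\vartheta)/2$. So the four components of $d\Phi/dt$ in the product basis have the exponents
$$
-\frac{\theta_1}\pi,\qquad \frac{\theta_2}\pi-1,\qquad -\frac{\theta_2}\pi,\qquad \frac{\theta_1}\pi-1,
$$
with the last two increased by 1 at $t_\nu$. All of them exceed $-1$, so the form is square integrable.

The exponents are distinct modulo 1, because $r_s\ne r_{s'}$ implies $\theta_1\ne\theta_2$. The monodromy about the vertex therefore has the eigenvalues $e^{\pm2i\theta_1},e^{\pm2i\theta_2}$, which are also those of $R_sR_{s'}$. By the reflection principle this monodromy is $\delta_s\delta_{s'}(R_sR_{s'})^{\pm1}$. Since
$$
{\rm tr}\,R_sR_{s'}=4\cos(\theta_1+\theta_2)\cos(\theta_2-\theta_1)\ne0,
$$
we get $\delta_s=\delta_{s'}$. Multiplication by $i$ reverses this common sign, and the claim follows.

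The two solutions are independent, because $h_1\ne h_2$. Let $\Pi^{(\nu)}_j$ be the integral of the ${\sf b}_j$-component of (30) along one side of $T$, and let $\ell$ be the vector of this side. Multiplying (13) by $\omega^j$ and summing over $j$ gives
$$
\langle{\bf e}\rangle_\nu=\frac2{3\bar\ell}\sum_j\frac{\omega^j}{\sqrt{\sigma_j}}\,{\rm Re}\,\Pi_j^{(\nu)},\qquad
\langle{\bf j}\rangle_\nu=-\frac{2i}{3\bar\ell}\sum_j\omega^j\sqrt{\sigma_j}\;{\rm Im}\,\Pi_j^{(\nu)}. \eqno(31)
$$
\emph{The effective tensor of the six-phase system is the real linear map taking $\langle{\bf e}\rangle_\nu$ to $\langle{\bf j}\rangle_\nu$ for $\nu=1,2$.} It is thus expressed through single integrals of products of two hypergeometric functions.

\sect{6. Conclusion}

We have found the effective conductivity of the four-phase square checkerboard, and of an isotropic three-phase system, with no restriction on the magnetic field or on the partial conductivities. For an isotropic four-phase system, a continuous symmetry which is neither a DT nor a permutation of the phases gives new exact values that do not depend on the common concentration of the inclusions. For conductivities on one semicircle, we have solved triangular tilings with four phases (isotropic) and with six phases.

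Unlike the fixed-point values of [4], these results concern definite regular structures. The triangular systems with general Hall conductivities, outside the semicircle case and the family (18), are not solved here. Formulas (11), (12) and (21) can serve as tests for approximate theories of multiphase magnetotransport, and can be checked on patterned films.

\begin{thebibliography}{99}
\bibitem{1} J.B.~Keller, J. Math. Phys. {\bf 5} (1964) 548.
\bibitem{2} A.M.~Dykhne, Sov. Phys. JETP {\bf 32} (1971) 63; {\bf 32} (1971) 348.
\bibitem{3} G.W.~Milton, Phys. Rev. B {\bf 38} (1988) 11296.
\bibitem{4} S.A.~Bulgadaev, F.V.~Kusmartsev, Duality and exact results for conductivity of 2D isotropic heterophase systems in magnetic field, arXiv:cond-mat/0412365.
\bibitem{5} S.~Mortola, S.~Steff\'e, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. {\bf 78} (1985) 77.
\bibitem{6} R.V.~Craster, Yu.V.~Obnosov, SIAM J. Appl. Math. {\bf 61} (2001) 1839.
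\bibitem{7} G.W.~Milton, J. Math. Phys. {\bf 42} (2001) 4873.
\bibitem{8} R.V.~Craster, Yu.V.~Obnosov, Proc. R. Soc. Lond. A {\bf 460} (2004) 1017; Quart. J. Mech. Appl. Math. {\bf 59} (2006) 1.
\bibitem{9} Yu.V.~Obnosov, Russian Math. (Iz. VUZ) {\bf 38}, no.~8 (1994) 53.
\bibitem{10} L.G.~Fel, Isotropic conductivity of two-dimensional three- and four-phase symmetric composites: duality and universal bounds, arXiv:2512.20401.
\bibitem{11} M.~Briane, L.~Pater, Magneto-resistance in three-dimensional composites, arXiv:1207.0468.
\bibitem{12} D.A.~Hoffman, R.~Osserman, The geometry of the generalized Gauss map, Mem. Amer. Math. Soc., no.~236 (1980).
\bibitem{13} W.~Pusz, S.L.~Woronowicz, Rep. Math. Phys. {\bf 8} (1975) 159.
\bibitem{14} M.~Abramowitz, I.A.~Stegun, Handbook of Mathematical Functions, Dover, 1965.
\bibitem{15} Z.~Nehari, Conformal Mapping, McGraw-Hill, 1952.
\end{thebibliography}

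\end{document}
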